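\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Bc}{B_{\mathrm{cyc}}}
\newcommand{\Bs}{B_{\mathrm{sym}}}
\newcommand{\eps}{\varepsilon}

\title{Counting Chamber-regular $\tilde C_2$-Lattices by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, computer-free proof of the classification, due to Stamer and Titz Mite, of the type-preserving, chamber-regular lattices on $\tilde C_2$-buildings whose special vertex links are the generalized quadrangle of order $(3,5)$. The number of these lattices is $3048$. The value $3044$ in the original statement results from a slip in the last step of the original count, which we locate.
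\end{abstract}

\section{Introduction}

Most familiar Euclidean buildings come from algebraic groups over valued fields. In dimension two there are others, called \textit{exotic}, and their lattices have to be found by combinatorial means. The most symmetric situation is that of a lattice which is transitive on chambers. This is rare even in the algebraic case \cite{KantorLieblerTits}.

Stamer and Titz Mite \cite{StamerTitzMite} discovered exotic lattices of type $\tilde C_2$ that are regular on chambers. In a $\tilde C_2$-building the vertices of two of the three types are \textit{special}, meaning that their links are generalized quadrangles. The remaining links are complete bipartite graphs. In their examples the quadrangle is $Q$, the unique one of order $(3,5)$, and the construction rests on the following fact, which they found with a computer.

\begin{proposition}\label{prop:eleven}
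The group $\Aut(Q)$ has exactly $11$ conjugacy classes of chamber-regular subgroups.
\end{proposition}

We prove this by hand and deduce the classification of the lattices.

\begin{theorem}[Main Theorem]\label{thm:main}
Up to isomorphism, exactly $3048$ groups act type-preservingly and chamber-regularly on a $\tilde C_2$-building all of whose special vertex links are isomorphic to $Q$. For each of them the action is unique up to isomorphism.
\end{theorem}

This is the Main Theorem of \cite{StamerTitzMite} with one correction: the number given there is $3044$, which is too small. Our local data agree with theirs, but four of their families contain $16$ lattices each instead of $15$. Remark~\ref{rem:slip} explains this in a way that can be checked independently of the rest of our count.

The original proof starts from computer-generated lists of $35$ local actions and their automorphism groups. It then works through several hundred families of triangles of groups, and it distinguishes the resulting lattices by quasi-isometric rigidity of buildings \cite{KramerWeiss}. We replace each of these steps. The actions on $Q$ are obtained from linear algebra in $\FF_4^3$, and those on complete bipartite graphs from two short parametrizations. The count is a table with twelve rows, because the automorphisms of an action on $Q$ always fix one of its two edge groups pointwise. The lattices are distinguished by an elementary argument with fixed trees. No result of \cite{StamerTitzMite} is used.

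The overall plan, to count triangles of groups as orbits of gluing data, is that of \cite{StamerTitzMite}. Caprace, Conder, Kaluba and Witzel \cite{CCKW} used it earlier for cyclic edge groups, together with a rigidity statement like our Proposition~\ref{prop:rigidity}. Recognizing vertices as maximal finite subgroups is a standard idea; both it and the fixed trees of edge groups appear in \cite[Section 3.4]{StamerTitzMite}. Describing subgroups of an affine group by cocycles is also standard. The point-regular and line-regular groups of $Q$ were enumerated with a computer by Bamberg and Giudici \cite{BambergGiudici}.

The article is organized in four further sections. Sections~\ref{sec:triangles} and~\ref{sec:rigidity} reduce the Main Theorem to a finite problem. Section~\ref{sec:Q} determines the chamber-regular actions on $Q$, and Section~\ref{sec:count} contains the count.

\section{Triangles of groups}\label{sec:triangles}

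In this section we translate actions on buildings into finite data. We identify a generalized quadrangle with its incidence graph, whose edges are called chambers.

\begin{definition}
A \textit{local action} is a triple $L=(G,D,D')$, where $G$ is a finite group generated by two subgroups $D,D'$ with $D\cap D'=1$. Its \textit{coset graph} has vertex set $G/D\sqcup G/D'$ and an edge $\{gD,gD'\}$ for each $g\in G$. Isomorphisms of local actions are group isomorphisms respecting each of the two subgroups. We write $\Sigma(L)$ for the automorphism group of $L$.
\end{definition}

Local actions are the same as type-preserving, edge-regular actions on finite connected bipartite graphs with a chosen edge. The coset graph is complete bipartite if and only if $G=DD'$. In that case we speak of an \textit{exact factorization}.

\begin{definition}
An \textit{admissible triangle} consists of three groups $D_0,D_1,D_2$ and three local actions
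\[
(G_1,D_0,D_1),\qquad (G_2,D_0,D_2),\qquad (G_0,D_1,D_2),
\]
where the first two have coset graph $Q$ and the third is an exact factorization. An \textit{oriented isomorphism} of admissible triangles is a compatible family of isomorphisms of the six groups. An \textit{isomorphism} may in addition exchange the indices $1$ and $2$.
\end{definition}

Since $Q$ has valencies $4$ and $6$, we have $\{|D_0|,|D_1|\}=\{|D_0|,|D_2|\}=\{4,6\}$. We call an action $(\Gamma,X)$ as in Theorem~\ref{thm:main} \textit{admissible}. Such a group $\Gamma$ is a uniform lattice on $X$, since it acts with finite stabilizers and compact quotient.

\begin{proposition}\label{prop:triangles}
Passing to the stabilizers of the faces of a chamber gives a bijection between isomorphism classes of admissible actions and of admissible triangles.
\end{proposition}

\begin{proof}
We use three standard results.
\begin{enumerate}
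\item A triangle of finite groups whose coset graphs have girths $2m_i$ with $\sum 1/m_i\le 1$ is the triangle of stabilizers for an action on a simply connected $2$-complex with a $2$-simplex as strict fundamental domain. The vertex links are the coset graphs. See \cite{Stallings} and \cite[II.12.28]{BridsonHaefliger}.
\item An action on a simply connected $2$-complex with a $2$-simplex as strict fundamental domain is determined by its triangle of stabilizers \cite[II.12.20--21]{BridsonHaefliger}.
\item A simply connected $2$-complex with a type function, whose links at the three types are generalized $4$-gons, $4$-gons and $2$-gons, is a $\tilde C_2$-building \cite{Tits}.
\end{enumerate}
The stabilizers in an admissible action form an admissible triangle, and different chambers give conjugate triangles. The resulting map is surjective by 1 and 3. It is injective by 2, because Euclidean buildings are simply connected.
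\end{proof}

\section{Action rigidity}\label{sec:rigidity}

In this section we show that an admissible action is determined by the abstract group. Recall that a Euclidean building is a flag complex and a complete $\CAT(0)$-space \cite{AbramenkoBrown}, and that a finite group of isometries of such a space fixes a point \cite[II.2.8]{BridsonHaefliger}. A type-preserving automorphism that fixes a point fixes the smallest simplex containing it pointwise.

\begin{proposition}\label{prop:rigidity}
Let $(\Gamma,X)$ and $(\Gamma',X')$ be admissible actions. For every isomorphism $\psi:\Gamma\to\Gamma'$ there is a $\psi$-equivariant simplicial isomorphism $X\to X'$.
\end{proposition}

\begin{proof}
A vertex stabilizer $\Gamma_x$ fixes no point of the link of $x$. By uniqueness of geodesics, it fixes no point of $X$ other than $x$. Since every finite subgroup fixes a vertex, $x\mapsto\Gamma_x$ is a bijection from the vertices to the maximal finite subgroups. Hence $\psi$ induces an equivariant bijection $f$ between the vertex sets. By symmetry and the flag property, it suffices to show that $f$ maps adjacent vertices to adjacent vertices.

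Let $D\le\Gamma$ have order $4$ or $6$ and fix at least two vertices. Its fixed set $T$ is a convex subcomplex without chambers, so it is a tree. Edge stabilizers have order $4$ or $6$, so every edge of $T$ has stabilizer exactly $D$. By convexity, two edges of $T$ with a common vertex are opposite in its link. The link is a generalized $m$-gon with $m$ even, so these edges have the same type. Thus all edges of $T$ lie in one $\Gamma$-orbit, and an element carrying one to another normalizes $D$. We conclude that $N_\Gamma(D)/D$ acts regularly on the edges of $T$.

Now let $D$ be the stabilizer of a given edge of $X$. The previous paragraph applies to $D$ and to $\psi(D)$, and $f$ maps the vertices of $T$ onto those of the fixed tree $T'$ of $\psi(D)$. By equivariance, the two ends of each edge of $T$ are mapped to vertices at the same combinatorial distance $k$ in $T'$. If $xy$ and $xy'$ are distinct edges of $T$, then $y'=gy$ for some $g\in N_\Gamma(D)\setminus D$ fixing $x$. As $\psi(g)$ fixes no edge of $T'$, the paths from $f(x)$ to $f(y)$ and to $f(y')$ start with different edges. Therefore $f$ multiplies all distances in $T$ by $k$. Since $f$ is onto the vertices of $T'$, we get $k=1$.
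\end{proof}

\section{The generalized quadrangle of order $(3,5)$}\label{sec:Q}

In this section we prove Proposition~\ref{prop:eleven} in the following more precise form. We write a local action on $Q$ as $(G,A,B)$ with $|A|=4$ and $|B|=6$.

\begin{proposition}\label{prop:Q}
Up to isomorphism, the local actions $L=(G,A,B)$ with coset graph $Q$ are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{kind} & A & B & \text{number} & |\Sigma(L)|\\ \hline
\mathrm{I} & C_4 & C_6 & 1 & 1\\
\mathrm{II} & C_4 & \Sym(3) & 2 & 1\\
\mathrm{III} & C_2\times C_2 & C_6 & 4 & 2\\
\mathrm{IV} & C_2\times C_2 & \Sym(3) & 4 & 2
\end{array}
\]
For kinds $\mathrm{III}$ and $\mathrm{IV}$ the non-trivial automorphism is the identity on $A$, inverts the elements of order three in $B$, and fixes an involution of $B$.
\end{proposition}

\subsection{The automorphism group}

Let $q>2$ be a power of $2$ and $V=\FF_q^3$. A \textit{hyperoval} is a set $\cO$ of $q+2$ one-dimensional subspaces, any three of which span $V$. Every two-dimensional subspace contains either none or two of them. The vectors of $V$ and the cosets of the members of $\cO$ are the points and lines of a generalized quadrangle $T(\cO)$ of order $(q-1,q+1)$. For $q=4$ it is $Q$ \cite[3.1.3, 6.2.4]{PayneThas}.

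Let $H$ be the stabilizer of $\cO$ in $\Gamma\mathrm L_3(q)$ and let $Z\le H$ be the group of scalars. The next lemma is known, see \cite{BMS,Payne}; we include the short argument.

\begin{lemma}\label{lem:aut}
We have $\Aut(T(\cO))=V\rtimes H$, and $Z$ is the kernel of the action of $H$ on $\cO$. If $q=4$, then $H/Z=\Sym(\cO)$.
\end{lemma}

\begin{proof}
A $q\times q$ grid in $T(\cO)$ has $2q>q+2$ lines. So two of them are parallel, and the grid is an affine plane. Conversely, two parallel lines span a plane, which is a grid. Hence automorphisms preserve parallelism.

Let $g$ be an automorphism fixing $0$, and let $u\in U\in\cO$. Since $g$ preserves parallelograms, $g(x+u)-g(x)$ does not change when $x$ is translated along a member of $\cO\setminus\{U\}$. These members span $V$, so the difference is $g(u)$, and $g$ is additive.

Choose coordinates in which $\cO$ contains the three axes and $\langle(1,1,1)\rangle$. An additive map preserving each member of $\cO$ acts by the same map $h$ on each coordinate. Moreover $h$ commutes with multiplication by $a$ whenever $\langle(1,a,b)\rangle\in\cO$. All $a\in\FF_q$ occur, so the map is a scalar. It follows that $g$ normalizes $Z$ and is semilinear.

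If $q=4$, the two remaining members of $\cO$ must be spanned by $(1,\omega,\omega^2)$ and $(1,\omega^2,\omega)$, where $\omega\in\FF_4\setminus\FF_2$. So any four members determine $\cO$, and $H$ is $4$-transitive. The field automorphism induces a transposition.
\end{proof}

From now on $q=4$. We write $\bar y=y^2$ and $\Tr y=y+\bar y$, denote the standard basis by $e_0,e_1,e_2$, and take
\[
\cO=\{\langle x\rangle : x_0x_1x_2\in\{\omega,\bar\omega\}\}
=\{\langle(a,y,\bar y)\rangle : a\in\{\omega,\bar\omega\},\ y\in\FF_4^*\}.
\]
This is a hyperoval. Indeed, two members with the same $y$ span a subspace containing no third one. The only linear relation between the three vectors $(y,\bar y)$ is that their sum is zero, while a sum of three values of $a$ has trace $1$. Our base chamber consists of the point $0$ and the line $U=\langle(\omega,1,1)\rangle$.

The following maps lie in $H$:
\begin{gather*}
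t(x)=(x_0,\omega x_1,\bar\omega x_2),\qquad s(x)=(x_0,x_2,x_1),\qquad \pi(x)=(x_2,x_0,x_1),\\
\varphi(x)=(\bar x_0,\bar x_1,\bar x_2),\qquad \sigma=s\varphi .
\end{gather*}
Both $s$ and $\varphi$ invert $t$, and $\sigma$ commutes with $t$ and $s$. The map $\pi$ commutes with $\varphi$, and $\pi t\pi^{-1}=\bar\omega t$. Put
\[
N=\langle t,s,\varphi\rangle,\qquad \Bc=\langle t,\sigma\rangle\cong C_6,\qquad \Bs=\langle t,\varphi\rangle\cong\Sym(3).
\]
The group $N$ has order $12$. The groups $\Bc$ and $\Bs$ are regular on $\cO$, and none of their involutions is $\FF_4$-linear. The stabilizer of $U$ in $N$ is $\langle s\rangle$, and it fixes $U$ pointwise.

\begin{lemma}\label{lem:B}
Every subgroup of $H$ that is regular on $\cO$ is conjugate to $\Bc$ or to $\Bs$. Both groups have normalizer $N$ in $H$.
\end{lemma}

\begin{proof}
Isomorphic regular subgroups of $\Sym(6)$ are conjugate. So up to conjugacy our subgroup is a complement to $Z$ in $ZB$, where $B\in\{\Bc,\Bs\}$. The group $Z\Bc$ contains three complements $\langle t,z\sigma\rangle$ with $z\in Z$, and they are conjugate under $Z$. The group $Z\Bs$ contains nine complements $\langle zt,z'\varphi\rangle$, and they are conjugate under $\langle Z,\pi\rangle$. The normalizer of $B$ in $\Sym(6)$ is its holomorph, of order $12$ or $36$ respectively. Hence $|N_H(B)|$ equals $3\cdot12/3$ or $3\cdot 36/9$, which is $|N|$.
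\end{proof}

Finally we need three Klein four-groups in $H$. For $y\in\FF_4$ and $i=0,1,2$ put
\[
\eps_y(x)=x+(\bar y x_1+yx_2)e_0,\qquad E_0=\{\eps_y : y\in\FF_4\},\qquad E_i=\pi^iE_0\pi^{-i}.
\]
The vectors $\eps(x)-x$ with $\eps\in E_i$, $x\in V$ make up $\FF_4e_i$. Let $\Pi_i$ be the partition of $\cO$ into the three pairs whose span contains $e_i$. Since
\[
\eps_y(a,y',\bar y')=(a+\Tr(\bar yy'),y',\bar y'),
\]
the group $E_i$ induces exactly the even permutations of $\cO$ that preserve each pair of $\Pi_i$. Also, $\eps_y$ fixes $U$ if and only if $y\in\FF_2$.

For $n\in N$ we have $n\eps_yn^{-1}=\eps_{n\cdot y}$, where $t\cdot y=\omega y$ and $s\cdot y=\varphi\cdot y=\bar y$. The elements $t$ and $\varphi$ normalize every $E_i$, with $t$ permuting its three involutions cyclically. The elements $s$ and $\sigma$ exchange $E_1$ and $E_2$.

\subsection{The chamber-regular subgroups}

Let $G\le V\rtimes H$ be chamber-regular, so that $|G|=64\cdot 6=2^7\cdot3$. The stabilizer $B$ of the point $0$ is regular on $\cO$. By Lemma~\ref{lem:B} we may assume $B\in\{\Bc,\Bs\}$. Let $K$ be the image of $G$ in $H$.

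\begin{lemma}\label{lem:K}
The group $K$ is one of $B$, $N$, $E_0N$, $E_iB$, where $i=0$ if $B=\Bc$.
\end{lemma}

\begin{proof}
Since $t\in K$ and $9\nmid|K|$, we have $K\cap Z=1$. The stabilizer of $U$ has index $6$ in $K$, so it has index $2$ in a Sylow $2$-subgroup. Hence $K$ preserves a partition of $\cO$ into pairs. As a product of two $3$-cycles, $t$ preserves only three such partitions, so this is some $\Pi_i$.

The stabilizer of $\Pi_i$ in $H$ contains $Z\times E_i$ as a normal subgroup of index $48/4=12$. Thus $E=K\cap(Z\times E_i)=K\cap E_i$ is normal in $K$, of index dividing $12$. Being $t$-invariant, $E$ is $1$ or $E_i$, and it meets $B$ trivially.

If $K\ne EB$, then $EB$ has index $2$, so $E\langle t\rangle$ is normal in $K$. By the Frattini argument $K=E\rtimes N_K(\langle t\rangle)$. The second factor contains $B$ with index $2$, so it is $N$ by Lemma~\ref{lem:B}. It remains to note that $\sigma$ normalizes neither $E_1$ nor $E_2$.
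\end{proof}

Let $W=G\cap V$, a $K$-invariant subgroup of $V$. For $k\in K$, the vectors $v$ for which $x\mapsto kx+v$ lies in $G$ form a coset $c(k)\in V/W$, and
\[
c(kk')=c(k)+k\,c(k').
\]
Conversely, an invariant subgroup $W$ and a cocycle $c:K\to V/W$ define a subgroup of $V\rtimes H$. It is chamber-regular with point stabilizer $B$ exactly if
\begin{equation}\label{eq:regular}
c\text{ is onto and }c^{-1}(0)=B.
\end{equation}
In that case $|V:W|=|K:B|$.

The stabilizer $A\le G$ of the line $U$ is regular on the four points of $U$. It consists of the maps $x\mapsto kx+u$ with $kU=U$ and $u\in U\cap c(k)$. If all $k$ that occur are $\FF_4$-linear, then they are trivial on $U$, since their orders are powers of $2$. So $A$ acts by translations and $A\cong C_2\times C_2$. Otherwise $A$ acts as another regular subgroup of $\Sym(4)$, and $A\cong C_4$.

\begin{proof}[Proof of Propositions \ref{prop:Q} and \ref{prop:eleven}]
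We fix $B$ and solve \eqref{eq:regular} for each $K$ in Lemma~\ref{lem:K}. Let $\chi:N\to\FF_2$ be the homomorphism with kernel $B$, and let $Y=\FF_4e_1+\FF_4e_2$. The projections of $V=\FF_4e_0\oplus Y$ are polynomials in $t$, so $W$ splits accordingly. Since $t$ fixes no non-zero vector of $Y$, we have $|W\cap Y|\in\{1,4,16\}$.

\medskip\noindent\textit{Case $K=B$.} The only solution is $G=V\rtimes B$, and $A\cong C_2\times C_2$.

\medskip\noindent\textit{Case $K=N$.} Here $W$ has index $2$, so it contains $Y$. Invariance under $\varphi$ gives $W=\FF_2e_0+Y$, and $c=\chi$ is the only solution. The stabilizer of $U$ in $K$ is $\langle s\rangle$, so $A\cong C_2\times C_2$.

\medskip\noindent\textit{Case $K=E_0N$.} Now $|W|=8$, so $|W\cap Y|=4$ and $W\cap\FF_4e_0=\FF_2e_0$. On $W\cap Y$ the involution $\sigma$ commutes with an element of order $3$, so it acts trivially. Hence $W$ is the fixed space of $\sigma$, which consists of the vectors $[a,y]:=(a,y,\bar y)$ with $a\in\FF_2$, $y\in\FF_4$. As $\sigma$ is central in $K$, the map $x\mapsto x+\sigma x$ identifies $V/W$ with $W$ equivariantly. We regard $c$ as a map to $W$, on which $K$ acts by
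\[
n[a,y]=[a,n\cdot y],\qquad \eps_y[a,y']=[a+\Tr(\bar yy'),y'].
\]
For $n\in N$ we have $t\,c(n)=c(tn)=c(nt^{\pm1})=c(n)$, so $c(n)=[\chi(n),0]$. These vectors are fixed by $K$, and it follows that $c$ is $N$-equivariant on $E_0$.

Write $c(\eps_y)=[a(y),h(y)]$. The map $h$ is additive and $N$-equivariant, and it is non-zero because $c$ is onto. So $h(y)=y$. The function $a$ is constant on $\FF_4^*$ and satisfies $a(y+y')=a(y)+a(y')+\Tr(\bar yy')$. So $a(y)=y\bar y$, and
\[
c(\eps_yn)=[\,y\bar y+\chi(n),\,y\,].
\]
Conversely, the identity for $a$ shows that this is a cocycle, and it satisfies \eqref{eq:regular}. So there is exactly one solution.

For $u=\mu(\omega,1,1)\in U$ we have $u+\sigma u=[\Tr(\mu\omega),\Tr\mu]$. Hence any $\eps_yn$ occurring in $A$ has $y\in\FF_2$. Then $\eps_y$ fixes $U$, so $n\in\langle s\rangle$. Again $A\cong C_2\times C_2$.

\medskip\noindent\textit{Case $K=E_iB$.} Here $|V/W|=4$. Every homomorphism from $E_i\langle t\rangle\cong\Alt(4)$ to $\GL_2(2)$ kills $E_i$. So $E_i$ acts trivially on $V/W$, which means $\FF_4e_i\le W$. Condition \eqref{eq:regular} now says that $c(\eps b)=c(\eps)$ for $\eps\in E_i$, $b\in B$, and that $c$ restricts to a $B$-equivariant isomorphism $E_i\to V/W$. Inverting it, we see that the solutions correspond to the $B$-equivariant epimorphisms $\lambda:V\to E_i$ that kill $\FF_4e_i$, via
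\[
G=\{x\mapsto\lambda(v)bx+v : v\in V,\ b\in B\}.
\]
For $i=0$, equivariance under $t$ means $\lambda(x)=\eps_{\alpha x_1+\beta\bar x_2}$ with $\alpha,\beta\in\FF_4$. Equivariance under $\sigma$ means $\alpha=\beta$, and under $\varphi$ it means $\alpha,\beta\in\FF_2$. So $(\alpha,\beta)$ is one of
\[
(1,1),\ (\omega,\omega),\ (\bar\omega,\bar\omega)\quad\text{for }\Bc,
\qquad\quad
(1,1),\ (1,0),\ (0,1)\quad\text{for }\Bs.
\]
Conjugation by $s$ replaces $(\alpha,\beta)$ by $(\bar\beta,\bar\alpha)$. In both lists it fixes $(1,1)$ and exchanges the other two entries.

For $i=1,2$ we have $B=\Bs\cong\GL_2(2)$. The map $\lambda$ also kills the fixed space $\FF_4e_0$ of $t$, so it is an isomorphism $\FF_4e_{3-i}\to E_i$. Both sides are the natural module of $\GL_2(2)$, which has no non-trivial automorphism. We get one solution for each $i$, and $s$ exchanges the two.

The elements of $A$ are the maps $x\mapsto\lambda(u)bx+u$ with $u\in U$ and $\lambda(u)bU=U$. If $\lambda(u)$ fixes $U$, then $b=1$. Otherwise $b$ exchanges $U$ with its partner in $\Pi_i$, so $b$ is an involution and is not $\FF_4$-linear. Thus $A\cong C_2\times C_2$ if and only if $\lambda(U)$ fixes $U$. For $i\neq0$ this fails, since $\lambda(U)=E_i$. For $i=0$ it says that $\alpha\mu+\beta\bar\mu\in\FF_2$ for all $\mu$, which in our lists holds only for $(1,1)$.

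\medskip\noindent\textit{Conclusion.} For each $B$ we have found four groups with $A\cong C_2\times C_2$, one in each case. By uniqueness each of them is normalized by $s$. The groups with $A\cong C_4$ form one pair for $\Bc$ and two pairs for $\Bs$, and $s$ exchanges the members of each pair.

An isomorphism between two of these local actions induces an automorphism of the coset graph $Q$, and it is conjugation by that automorphism. The latter fixes the base chamber and normalizes $B$, so it lies in $\langle s\rangle$ by Lemma~\ref{lem:B}. This gives the table. If $s$ normalizes $G$, then it centralizes $A$, because $s$ is trivial on $U$ and $A$ is faithful on $U$. It inverts $t$ and commutes with $\sigma$ and $\varphi$. Finally, two chamber-regular groups are conjugate if and only if they are conjugate by an element fixing the base chamber, so there are $1+2+4+4=11$ conjugacy classes.
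\end{proof}

\section{Chamber-regular actions on $\tilde C_2$-buildings}\label{sec:count}

In this section we describe the local actions at the non-special vertex and then count admissible triangles.

\subsection{Exact factorizations}

For groups $D_1,D_2$ let $\cM(D_1,D_2)$ be the set of exact factorizations $G=D_1D_2$, taken up to isomorphisms that are the identity on $D_1$ and on $D_2$. The group $\Aut(D_1)\times\Aut(D_2)$ acts on this set. Exchanging the factors gives a bijection $m\mapsto m^{\mathrm{op}}$ onto $\cM(D_2,D_1)$. If $D_1$ and $D_2$ are copies of the same group, we call an element or an orbit \textit{symmetric} if this bijection fixes it.

\begin{lemma}\label{lem:four}
Let $A_i$ be a group of order $4$ with $n_i$ involutions, $i=1,2$. Then $|\cM(A_1,A_2)|=1+3n_1n_2$, which is $4$, $10$ or $28$. If $A_1=A_2$, then $1+n_1$ elements are symmetric.
\end{lemma}

\begin{proof}
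A group $G=A_1A_2$ of order $16$ cannot act faithfully on the four cosets of $A_i$. So $A_i$ contains a non-trivial normal subgroup of $G$, and hence a central involution $z_i$. The quotient $G/\langle z_1,z_2\rangle$ is abelian. Therefore the commutator $z=[a_1,a_2]$ with $a_i\in A_i\setminus\langle z_i\rangle$ lies in $\langle z_1,z_2\rangle$, and it does not depend on the $a_i$. If $\chi_i:A_i\to\FF_2$ has kernel $\langle z_i\rangle$, the multiplication of $G$ is
\[
(a_1a_2)(a_1'a_2')=(a_1a_1')(a_2a_2')\,z^{\chi_2(a_2)\chi_1(a_1')}.
\]
Conversely, this formula defines a group for every choice of $(z_1,z_2,z)$, because the exponent is bilinear and vanishes on $\langle z_1,z_2\rangle$.

For $z=1$ we get the direct product. For each of the three other values of $z$, the element $z_i$ is the only non-trivial element of $A_i$ that is central in $G$, so different triples give different factorizations. Such a triple is symmetric if and only if $z_1,z_2$ are copies of the same involution and $z=z_1z_2$.
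\end{proof}

\begin{lemma}\label{lem:six}
For $i=1,2$ let $B_i$ be a group of order $6$ with an involution $r_i$. Let $\nu_i$ be the automorphism of $B_i$ that fixes $r_i$ and inverts the subgroup $P_i$ of order $3$. The numbers of elements and of $\langle\nu_1\rangle\times\langle\nu_2\rangle$-orbits in $\cM(B_1,B_2)$ are as follows. Brackets give the numbers of symmetric ones when $(B_1,r_1)=(B_2,r_2)$.
\[
\begin{array}{c|c|c|c}
 & C_6,\,C_6 & C_6,\,\Sym(3) & \Sym(3),\,\Sym(3)\\ \hline
\text{elements} & 8\ (2) & 16 & 28\ (4)\\
\text{orbits} & 6\ (2) & 9 & 13\ (3)
\end{array}
\]
\end{lemma}

\begin{proof}
Let $G=B_1B_2$. If $G$ had four Sylow $3$-subgroups, it would act on them as $\Alt(4)$ with a kernel of order $3$. Since $\Alt(4)$ has no subgroup of order $6$, this kernel would lie in $B_1\cap B_2=1$. So the Sylow $3$-subgroup is normal. It is $P=P_1\times P_2\cong\FF_3^2$, and $G/P\cong C_2\times C_2$.

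Let $\delta_i=\pm1$ be the action of $r_i$ on $P_i$, let $R_i$ be its action on $P$, and put $w=(r_1r_2)^2\in P$. These data determine the multiplication of $G$, and they satisfy
\[
R_i^2=1,\qquad R_i|_{P_i}=\delta_i,\qquad R_1R_2=R_2R_1,\qquad R_iw=-w.
\]
Conversely, given such a triple $(R_1,R_2,w)$, let the infinite dihedral group $\langle r_1,r_2\rangle$ act on $P$ through the $R_i$. In the semidirect product, $(r_1r_2)^2w^{-1}$ centralizes $P$ and is inverted by both $r_i$. So it generates a normal subgroup, and the quotient is an exact factorization $B_1B_2$. Thus $\cM(B_1,B_2)$ is the set of these triples, and $\langle\nu_1\rangle\times\langle\nu_2\rangle$ acts on it as the diagonal subgroup of $\GL(P)$.

Each $R_i$ is either the scalar $\delta_i$ or a reflection. A reflection is determined by its second eigenline, which is one of the three lines other than $P_i$; two of these lie in the same orbit. If both $R_i$ are reflections, they commute only if both have eigenlines $P_1$ and $P_2$. Writing $d$ for the dimension of the common $(-1)$-eigenspace, we obtain the following table.
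\[
\begin{array}{l|c|c|ccc}
 & \text{pairs} & \text{orbits} & \multicolumn{3}{c}{d\text{ for }(\delta_1,\delta_2)=}\\
\text{scalar} & (R_1,R_2) & \text{of pairs} & (+,+) & (+,-) & (-,-)\\ \hline
\text{both} & 1 & 1 & 0 & 0 & 2\\
\text{only }R_1 & 3 & 2 & 0 & 0 & 1\\
\text{only }R_2 & 3 & 2 & 0 & 1 & 1\\
\text{neither} & 1 & 1 & 0 & 1 & 0
\end{array}
\]
For each pair there are $3^d$ vectors $w$. They form $2^d$ orbits under the stabilizer of the pair, which contains $-1$ and is the whole diagonal group when $d=2$. Summing over the rows gives $8,16,28$ elements and $6,9,13$ orbits.

Exchanging the factors swaps the two middle rows and maps $w=(w_1,w_2)$ to $(-w_2,-w_1)$. So the first and the last row each contribute one symmetric element and one symmetric orbit if $d=0$. If $d=2$, the first row contributes three symmetric elements and two symmetric orbits.
\end{proof}

\subsection{The count}

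\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions~\ref{prop:triangles} and~\ref{prop:rigidity}, the action is determined by the group, and we have to count admissible triangles up to isomorphism.

Fix representatives for the eleven local actions of Proposition~\ref{prop:Q}. An admissible triangle is given by two of them, $L_i=(G_i,A_i,B_i)$ for $i=1,2$, together with
\begin{itemize}
\item an isomorphism $\gamma:B_1\to B_2$ and some $m\in\cM(A_1,A_2)$, if $|D_0|=6$;
\item an isomorphism $\gamma:A_1\to A_2$ and some $m\in\cM(B_1,B_2)$, if $|D_0|=4$.
\end{itemize}
For given $L_1,L_2$, the oriented isomorphism classes are the orbits of $\Sigma(L_1)\times\Sigma(L_2)$ on the pairs $(\gamma,m)$. This group is trivial on $A_1$ and $A_2$, so it fixes one of the two coordinates. Hence an orbit is just a pair consisting of an orbit of $\gamma$ and an orbit of $m$.

Exchanging the indices $1$ and $2$ is the involution
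\[
(L_1,L_2,\gamma,m)\longmapsto(L_2,L_1,\gamma^{-1},m^{\mathrm{op}}).
\]
It fixes an oriented class if and only if $L_1=L_2$, the orbit of $\gamma$ is closed under inversion, and the orbit of $m$ is symmetric.

The orbits of $m$ are counted in Lemmas~\ref{lem:four} and~\ref{lem:six}, where for kinds III and IV we choose $r_i$ so that $\nu_i$ generates $\Sigma(L_i)$. The orbits of $\gamma$ are double cosets with respect to subgroups of order at most two in
\[
\Aut(C_4)\cong\Aut(C_6)\cong C_2\qquad\text{or}\qquad \Aut(C_2\times C_2)\cong\Aut(\Sym(3))\cong\Sym(3).
\]
Suppose that none, one or both of these subgroups are non-trivial. Then $C_2$ has $2$, $1$, $1$ double cosets, and $\Sym(3)$ has $6$, $3$, $2$. For $L_1=L_2$ all of them are closed under inversion, except for the two elements of order three in $\Sym(3)$ when the subgroups are trivial.

In the following table, each product lists the number of ordered pairs $(L_1,L_2)$, the number of orbits of $\gamma$, and the number of orbits of $m$. A row with two different kinds includes both orders.
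\[
\begin{array}{c|l|r@{{}={}}r|r@{}r}
|D_0| & \text{kinds} & \multicolumn{2}{c|}{\text{oriented classes}} & \multicolumn{2}{c}{\text{fixed classes}}\\ \hline
6 & \mathrm{I,\ I} & 1\cdot2\cdot4 & 8 & 1\cdot2\cdot2={} & 4\\
 & \mathrm{I,\ III} & 8\cdot1\cdot10 & 80 & & 0\\
 & \mathrm{III,\ III} & 16\cdot1\cdot28 & 448 & 4\cdot1\cdot4={} & 16\\
 & \mathrm{II,\ II} & 4\cdot6\cdot4 & 96 & 2\cdot4\cdot2={} & 16\\
 & \mathrm{II,\ IV} & 16\cdot3\cdot10 & 480 & & 0\\
 & \mathrm{IV,\ IV} & 16\cdot2\cdot28 & 896 & 4\cdot2\cdot4={} & 32\\ \hline
4 & \mathrm{I,\ I} & 1\cdot2\cdot8 & 16 & 1\cdot2\cdot2={} & 4\\
 & \mathrm{I,\ II} & 4\cdot2\cdot16 & 128 & & 0\\
 & \mathrm{II,\ II} & 4\cdot2\cdot28 & 224 & 2\cdot2\cdot4={} & 16\\
 & \mathrm{III,\ III} & 16\cdot6\cdot6 & 576 & 4\cdot4\cdot2={} & 32\\
 & \mathrm{III,\ IV} & 32\cdot6\cdot9 & 1728 & & 0\\
 & \mathrm{IV,\ IV} & 16\cdot6\cdot13 & 1248 & 4\cdot4\cdot3={} & 48
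\end{array}
\]
There are $5928$ oriented classes, of which $168$ are fixed. So the number of isomorphism classes is $(5928+168)/2=3048$.
\end{proof}

\begin{remark}\label{rem:slip}
The first eleven rows agree with the corresponding subtotals in \cite{StamerTitzMite}. The last row gives $648$ lattices, against $644$ there. The difference arises in item~11 of the last lemma of their Section~5, which treats the four families $\mathcal T^{(2)}_{(r,r,29)}$ with $r\in\{2,4,10,11\}$. In our notation $L_1=L_2$ is of kind IV and $R_1=R_2=-1$.

Each of these families has $24$ oriented classes $(i,j,\gamma)$. Here $\gamma\in\Aut(C_2\times C_2)$, and $i,j\in\{1,2\}$ record whether $w_1$ and $w_2$ vanish. Exchanging the special vertices maps $(i,j,\gamma)$ to $(j,i,\gamma^{-1})$. This involution has $2\cdot4=8$ fixed points and hence $(24+8)/2=16$ orbits.

The representatives in \cite{StamerTitzMite} are chosen with $i\le j$ and also with $\gamma$ taken up to inversion, which leaves $3\cdot5=15$. But when $i<j$ the involution has already been used to order the indices. So $(1,2,\gamma)$ and $(1,2,\gamma^{-1})$ are not isomorphic if $\gamma$ has order three, and one lattice is missing from each family.
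\end{remark}

\begin{remark}\label{rem:kantor}
Kantor \cite{Kantor} conjectured that, up to duality, a finite chamber-transitive generalized quadrangle is Moufang, or $Q$, or $T(\cO)$ for the Lunelli--Sce hyperoval $\cO$ over $\FF_{16}$. It is observed in \cite{StamerTitzMite} that, under this conjecture, the classification covers all locally finite $\tilde C_2$-buildings. One reason is that finite Moufang quadrangles have no chamber-regular group, by a theorem of Seitz \cite{Seitz}, \cite[4.8.7]{VanMaldeghem}. The other is a computer check for $T(\cO)$, which can also be done by hand.

By Lemma~\ref{lem:aut}, a chamber-regular group on $T(\cO)$ would yield a subgroup of $\Gamma\mathrm L_3(16)$ that is regular on the $18$ members of $\cO$. Its Sylow $3$-subgroup $P$ has order $9$ and is linear. If $P$ is cyclic, a generator has eigenvalues $\zeta,\zeta^7,\zeta^4$ for a primitive ninth root of unity $\zeta$. Its cube is then a scalar and acts trivially on $\cO$. Otherwise $P$ is diagonalizable over $\FF_{16}$ and contains an element of order three with a repeated eigenvalue. Each orbit of this element on $\cO$ lies in a two-dimensional subspace, so it cannot have length three. Both cases contradict regularity.
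\end{remark}

\end{document}
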